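\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,braket,bm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{Bethe Ansatz states and Jordan blocks of the GL$(n)$ five vertex model, and the quantum K-theory of flag varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Guo showed that, for complete flags and under the classical ring relations, the Bethe Ansatz states of the GL$(n)$ five vertex model generate the double $\beta$-Grothendieck polynomials. We show that for all partial flags and all quantum parameters they generate the quantum Schubert classes. For every invertible twist they exhaust the eigenvectors, and their derivatives give the generalized eigenvectors. The derivatives are needed even for the homogeneous periodic chain: for every $n\geq3$ we construct Jordan blocks of size linear in the length, and generalized eigenspaces of exponential dimension. In particular, the Markov matrix of the two-species TASEP on a ring need not be diagonalizable.
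\end{abstract}
\tableofcontents

\section{Introduction}

Gorbounov and Korff \cite{GK} realized the equivariant quantum cohomology and quantum K-theory of Grassmannians by a five vertex spin chain; see also \cite{GKM}. Guo \cite{Guo} studied its GL$(n)$ version. He showed that the nested Bethe Ansatz equations lead to the quantum Whitney relations of flag varieties, which are proved in \cite{HK,AHMOX}. He also showed that, for complete flags, the coefficients of the Bethe state become double $\beta$-Grothendieck polynomials when the ring relations with $q=0$ are imposed. He conjectured a quantum version of this theorem and expected an extension to partial flags.

We prove both extensions, together with a converse that describes the whole Hilbert space. We then ask whether the Bethe states themselves form a basis. For generic parameters they do. The case of most interest is the homogeneous periodic chain with $\beta=-1$. It corresponds to non-equivariant quantum K-theory at $q=1$, and its Hamiltonian is the Markov matrix of the multispecies totally asymmetric simple exclusion process (TASEP) on a ring. For one species, completeness of the Bethe Ansatz for exclusion processes is studied in \cite{BDS,IM,Iwao}. For several species, Arita, Kuniba, Sakai and Sawabe \cite[Sec.~2.2]{AKSS} expected the Markov matrix of the asymmetric exclusion process to be diagonalizable. We show that this fails at total asymmetry.

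Let the chain have $N$ sites, inhomogeneities $t_i$ and twist $\mathrm{diag}(b_0,\dots,b_{n-1})$. Let $\cH_\mu$ be the weight space in which colour $m$ occurs $\mu_m>0$ times. We prove the following.
\begin{itemize}
\item In every weight, the coefficients of the off-shell Bethe state are divided differences of one explicit product (Theorem \ref{offshell}). On shell and at $\beta=-1$, they are the Schubert classes of the equivariant quantum K-theory ring of the partial flag variety (Theorem \ref{QK}). For complete flags these classes are given by the quantum double Grothendieck polynomials, as Guo conjectured.
\item For arbitrary $\beta$ and $t_i$ with $1+\beta t_i\neq0$, every eigenvector is a multiple of a Bethe state if and only if $b_1\cdots b_{n-1}\neq0$. The generalized eigenspaces are then dual to the local rings of an explicit system of equations (Theorem \ref{universal} and Corollary \ref{complete}). For $\beta=-1$ this system is a Szeg\H{o} recurrence. It presents the quantum K-theory ring over polynomials in $q$, including the point $q=1$, where the Whitney relations have poles.
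\item For the homogeneous periodic chain with $N=14a$ and $\mu=(8a,4a,2a)$, one eigenvalue has a one-dimensional eigenspace and a generalized eigenspace of dimension at least
\[
\frac{1}{2a^2+1}\binom{3a}{a}.
\]
At a generic spectral parameter the transfer matrix has a Jordan block of size greater than $a/2$. For every $a\geq3$, the Markov matrix itself is not diagonalizable. Theorem \ref{jordan} gives a two-parameter family of such weights, and examples for every $n\geq3$.
\end{itemize}

The geometric input for the first item is the formula for Schubert classes of Amini, Huq-Kuruvilla, Mihalcea, Orr and Xu \cite{AHMOX}, which builds on \cite{MNS,MiNS}; see also \cite{CGKSZZ}. In the second item we follow the strategy of Mukhin, Tarasov and Varchenko \cite{MTV}, who identified a space of states with a regular representation. The third item starts from the packages of Bethe roots by which Golinelli and Mallick \cite{GM} explained spectral degeneracies of the one-species TASEP. The new point is that a second species allows these packages to be deformed over a ring with nilpotents.

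Sec.~\ref{sec:model} recalls the model and finds a cyclic covector. Sec.~\ref{sec:states} computes the Bethe states. Sec.~\ref{sec:spectrum} determines the spectrum and relates it to quantum K-theory, and Sec.~\ref{sec:jordan} constructs the Jordan blocks. The appendix states the geometric results that we quote.

\section{The GL$(n)$ asymmetric five vertex model}\label{sec:model}

Let $\C^n$, $n\geq2$, have basis $\ket{0},\dots,\ket{n-1}$. Put $x\ominus y=(x-y)/(1+\beta y)$ and $\ominus y=0\ominus y$. The R-matrix of \cite{Guo} is $R=P\check R$, where $P$ is the flip and
\begin{equation}\label{R}
\check R(x,y)=1+(x\ominus y)\,\mathsf e,\qquad
\mathsf e\ket{k,l}=\begin{cases}\ket{l,k},&k>l,\\0,&k=l,\\ \beta\ket{k,l},&k<l.\end{cases}
\end{equation}
Since $\mathsf e^2=\beta\mathsf e$, we have $\check R(x,y)\check R(y,x)=1$. At a vertex with $z=x\ominus y$, an auxiliary colour $k$ meets a site colour $l$. They may be exchanged, with weight $1+\beta z$ if $k<l$ and weight $1$ otherwise. If $k>l$, the auxiliary colour may instead \emph{pass}, with weight $z$.

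The monodromy matrix, transfer matrix and creation operators are
\[
T(u)=R_{aN}(u,t_N)\cdots R_{a1}(u,t_1),\qquad
\tm(u)=\sum_{m=0}^{n-1}b_mT_{mm}(u),\qquad B_i(u)=T_{0i}(u).
\]
We always assume that $\tau_i=1+\beta t_i$ is invertible. The Yang--Baxter equation \cite[Theorem 2.1]{Guo} gives $[\tm(u),\tm(v)]=0$ and
\begin{align}
B_i(x)B_j(y)&=\sum_{r,s}B_r(y)B_s(x)\check R_{rs,ij}(x,y),\label{BB}\\
T(u;s_i\bm t)\,\check R_i(t_i,t_{i+1})&=\check R_i(t_i,t_{i+1})\,T(u;\bm t).\label{TR}
\end{align}
Here $s_i$ exchanges $t_i$ and $t_{i+1}$, and $\check R_i$ acts on sites $i,i+1$. Eigenvectors and generalized eigenspaces are understood to be common to all $\tm(u)$.

Fix $\mu=(\mu_0,\dots,\mu_{n-1})$ with positive entries and sum $N$. An absent colour would only add a scalar to $\tm(u)$. Put
\[
k_m=\mu_m+\cdots+\mu_{n-1},\qquad k_0=N,\qquad k_n=0.
\]
The space $\cH_\mu$ has a basis $\ket c$ indexed by the words $c=(c_1,\dots,c_N)$ of content $\mu$. Let $c^+$ be the weakly increasing word and $c^-$ the weakly decreasing word. Put $\rho c=(c_2,\dots,c_N,c_1)$.

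\begin{lem}\label{rotation}
On $\cH_\mu$, the polynomial $\tm(u)$ has degree less than $N$, and
\begin{equation}\label{rot}
\bra c\tm(t_1)=b_{c_1}\bra{\rho c}\check R_{N-1}(t_1,t_N)\cdots\check R_1(t_1,t_2).
\end{equation}
\end{lem}
\begin{proof}
In a row with no vertex of weight $1$, the auxiliary colour never decreases. By periodicity it is constant, so it passes every site. This is impossible because colour $n-1$ is present. Next, $R(t_1,t_1)=P$ gives
\[
\tm(t_1)=\mathrm{diag}(b)_1\,R_{1N}(t_1,t_N)\cdots R_{12}(t_1,t_2).
\]
Moving all flips to the left gives Eq.~\eqref{rot}.
\end{proof}

Let $\mathsf R_0=\Z[\beta,t_i,\tau_i^{-1}]$ and $\mathsf R=\mathsf R_0[b_0,b_1^{\pm1},\dots,b_{n-1}^{\pm1}]$. Let $\cB$ be the unital $\mathsf R$-algebra of operators on $\cH_\mu$ generated by the coefficients of $\tm(u)$. The next proof is modelled on Peterson's use of translations in the affine nil-Hecke ring; see \cite{LSS}.

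\begin{thm}\label{cyclic}
The map $\cB\to\cH_\mu^*$, $f\mapsto\bra{c^-}f$, is bijective, and the same holds over every commutative $\mathsf R$-algebra. In particular, for complex parameters with $b_1\cdots b_{n-1}\neq0$, every eigenvector has nonzero $c^-$-coefficient and every eigenspace is a line.

If $b_1\cdots b_{n-1}=0$, some eigenvector has zero $c^-$-coefficient.
\end{thm}
\begin{proof}
Define involutions on covectors by $(\mathbf s_iv)(\bm t)=v(s_i\bm t)\check R_i(t_i,t_{i+1})$. By Eq.~\eqref{TR}, they commute with $\tm(u)$. They fix $\bra c$ if $c_i\geq c_{i+1}$, while
\begin{equation}\label{ascent}
\frac{\mathbf s_i\bra c-\bra c}{t_i\ominus t_{i+1}}=\beta\bra c+\bra{s_ic}\qquad(c_i<c_{i+1}).
\end{equation}
Eq.~\eqref{rot} becomes
\begin{equation}\label{rot2}
\bra c\tm(t_1)=b_{c_1}\,\mathbf s_1\cdots\mathbf s_{N-1}\bra{\rho c}.
\end{equation}
The module $U=\bra{c^-}\cB$ is spanned over $\mathsf R$ by covectors fixed by all $\mathbf s_i$. It is therefore stable under $\mathbf s_i$ and under $(t_i\ominus t_{i+1})^{-1}(\mathbf s_i-1)$. So the set of words with $\bra c\in U$ is closed under two moves: swapping an ascent, and moving a nonzero first letter to the end.

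Let $c^{(j)}$ consist of the letters smaller than $j$ in increasing order, followed by the other letters in decreasing order. Move each letter greater than $j$, in turn, to the front and then to the end. This takes $c^{(j)}$ to $c^{(j+1)}$. Thus $c^-=c^{(0)}$ leads to $c^+=c^{(n-1)}$, from which every word is reached by swapping ascents. Hence $U=\cH_\mu^*$, and this persists under base change. Since $\cB$ is commutative, an element that kills a cyclic covector is zero.

Now put $b_m=0$ for some $m\geq1$, keeping the other parameters formal. Let $U'$ be spanned by the $\bra c$ in which every letter $m$ precedes every smaller letter. Eq.~\eqref{ascent} and \eqref{rot2} show that $U'$ is stable under the $\mathbf s_i$ and $\tm(t_1)$. It is then stable under every $\tm(t_i)$, and under $\tm(u)$ by interpolation. It is a proper coordinate subspace containing $\bra{c^-}$. At any complex parameters, its annihilator contains the required eigenvector.
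\end{proof}

\section{Bethe Ansatz states and Bethe Ansatz equations}\label{sec:states}

Take variables $\sigma^{(m)}_1,\dots,\sigma^{(m)}_{k_m}$ for $1\leq m<n$, and put $\sigma^{(0)}=\bm t$. The nested Bethe state of \cite{Guo} is
\begin{equation}\label{state}
\psi=\sum_{i_1,\dots,i_{k_1}}\psi^{(1)}_{i_1\cdots i_{k_1}}
B_{i_1}(\sigma^{(1)}_1)\cdots B_{i_{k_1}}(\sigma^{(1)}_{k_1})\ket{0,\dots,0}
=\sum_c\psi_c\ket c .
\end{equation}
Here $\psi^{(1)}$ is the Bethe state of the chain with colours $1,\dots,n-1$ and inhomogeneities $\sigma^{(1)}$. The recursion ends with $\ket{n-1,\dots,n-1}$. Eq.~\eqref{TR} gives the exchange relation
\begin{equation}\label{exchange}
\psi(s_i\bm t)=\check R_i(t_i,t_{i+1})\psi(\bm t),
\end{equation}
and $\psi^{(1)}$ satisfies the same relation in $\sigma^{(1)}$.

We will use the following interpolation formula. If $F(t_1,\dots,t_k)$ is a polynomial of degree at most $k-j$ in $\ominus t_j$ for every $j$, then
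\begin{equation}\label{lagrange}
F(\bm t)=\sum_{w\in S_k}F(\sigma_{w(1)},\dots,\sigma_{w(k)})
\prod_{j<a}\frac{\sigma_{w(a)}\ominus t_j}{\sigma_{w(a)}\ominus\sigma_{w(j)}}.
\end{equation}
This is Lagrange interpolation in $\ominus t_1$ at $k$ nodes, then in $\ominus t_2$ at the remaining $k-1$ nodes, and so on. The next lemma is a five vertex form of the weight function formula \cite{TV}.

\begin{lem}\label{coordinate}
Write $k=k_1$ and $\sigma=\sigma^{(1)}$. Suppose the nonzero letters of $c$ stand at $x_1<\cdots<x_k$ and form the word $\bar c$. Then
\begin{equation}\label{sum}
\psi_c=\sum_{w\in S_k}\psi^{(1)}_{\bar c}(\sigma_{w(1)},\dots,\sigma_{w(k)})\,
\frac{\prod_a\prod_{i<x_a}(\sigma_{w(a)}\ominus t_i)}{\prod_{j<a}(\sigma_{w(a)}\ominus\sigma_{w(j)})}.
\end{equation}
\end{lem}
\begin{proof}
We use induction on $N$, allowing in place of $\psi^{(1)}$ any vector $v(\sigma)$ in the nonzero colours that satisfies the exchange relation. By Eq.~\eqref{BB}, the state \eqref{state} is symmetric in $\sigma$.

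The first site starts with colour $0$ and meets $k$ auxiliary lines of nonzero colour. If $c_1=0$, all of them pass. This gives the factor $\prod_a(\sigma_a\ominus t_1)$, and induction applies.

If $c_1\neq0$, one vertex removes the colour $0$ and has weight $1$. So $\psi_c$ has degree less than $k$ in $\ominus t_1$. At $t_1=\sigma_k$, line $k$ removes the $0$ and acts trivially on the rest of the vacuum. The other vertices at the first site give
\[
R_{1k}(\sigma_1,\sigma_k)\cdots R_{k-1,k}(\sigma_{k-1},\sigma_k)v(\sigma)
=P_{k-1,k}\cdots P_{12}\,v(\sigma_k,\sigma_1,\dots,\sigma_{k-1}),
\]
where the last tensor factor is the site. Thus $\psi_c|_{t_1=\sigma_k}$ is the $(c_2,\dots,c_N)$-coefficient of the state built on sites $2,\dots,N$ from $v_{c_1\bullet}(\sigma_k,\bullet)$. By symmetry the same holds at each $t_1=\sigma_j$. Interpolating with the factors $\prod_{a\neq j}(\sigma_a\ominus t_1)/(\sigma_a\ominus\sigma_j)$ and applying induction gives Eq.~\eqref{sum}.
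\end{proof}

Define, with empty products for $m=n$,
\[
Q_m(u)=\prod_a(u-\sigma^{(m)}_a),\qquad
\pi_m=\prod_a(1+\beta\sigma^{(m)}_a),\qquad
G_m(u)=\prod_a(\sigma^{(m)}_a\ominus u)=\frac{(-1)^{k_m}Q_m(u)}{(1+\beta u)^{k_m}}.
\]
Let $D_if=(\tau_{i+1}s_if-\tau_if)/(t_i-t_{i+1})$. This is the $\beta$-divided difference operator in the variables $\ominus\bm t$.

\begin{thm}\label{offshell}
With no condition on the Bethe roots,
\begin{equation}\label{product}
\psi_{c^+}=\prod_{i=1}^NG_{c_i^++1}(t_i),\qquad
\psi_{s_ic}=D_i\psi_c\quad(c_i<c_{i+1}),\qquad \psi_{c^-}=1.
\end{equation}
Hence $\psi=\psi(Q)$ is a polynomial over $\mathsf R_0$ in the coefficients of $Q=(Q_1,\dots,Q_{n-1})$. Conversely, these coefficients are $\mathsf R_0$-linear combinations of the $\psi_c$.
\end{thm}
\begin{proof}
The middle identity is a component of Eq.~\eqref{exchange}. For the others we use induction on $n$. For $c^+$ we have $x_a=\mu_0+a$, so Eq.~\eqref{sum} has the common factor $\prod_{i\leq\mu_0}G_1(t_i)$. By induction, $\psi^{(1)}_{\bar c^+}$ has degree $k_{\bar c^+_j+1}\leq k_1-j$ in $\ominus\sigma_j$. By Eq.~\eqref{lagrange}, the remaining sum is $\psi^{(1)}_{\bar c^+}(t_{\mu_0+1},\dots,t_N)$, as required. For $c^-$, apply Eq.~\eqref{lagrange} to $F=1$.

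Now move one letter $m-1$ of $c^-$ to the front. The coefficient of this word is $G_m(t_1)$. For $m=1$ this follows from $x_a=a+1$ and $F=1$. For $m>1$ it follows from $x_a=a$, induction, and $F=G_m(t_1)$. Thus the $\mathsf R_0$-span of the $\psi_c$ contains $Q_m(t_1)$. By Eq.~\eqref{exchange} and the Leibniz rule, this span is stable under ordinary divided differences in $\bm t$. Since $k_m<N$, Newton's interpolation formula shows that it contains all coefficients of $Q_m$.
\end{proof}

From now on, a Bethe state means $\psi(Q)$ for monic polynomials $Q_m$ of degrees $k_m$. It is defined and nonzero even if roots coincide or equal $-1/\beta$, and it determines $Q$.

With $q_m=b_{m-1}/b_m$, the Bethe Ansatz equations of \cite{Guo} take the form
\begin{equation}\label{BE}
\pi_mQ_{m-1}(u)+(-1)^{\mu_m}q_m\pi_{m-1}(1+\beta u)^{\mu_m}Q_{m+1}(u)\equiv0\pmod{Q_m(u)},\qquad 1\leq m<n.
\end{equation}
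Call a complex solution \emph{regular} if all $b_m$ and $\pi_m$ are nonzero and each of $Q_0,\dots,Q_{n-1}$ has distinct roots. The next lemma is contained in \cite[Theorem 3.1]{Guo} and its proof. We give a short derivation from Eq.~\eqref{sum}.

\begin{lem}\label{regular}
For a regular solution, $\psi$ is an eigenvector, and its eigenvalue satisfies $\Lambda(t_i)G_1(t_i)=b_0$ for all $i$.
\end{lem}
\begin{proof}
We show by induction on the number of colours that
\begin{equation}\label{periodic}
b_0\psi_c(\bm t)=b_{c_1}G_1(t_1)\psi_{\rho c}(t_2,\dots,t_N,t_1).
\end{equation}
This is trivial for one colour, and is immediate from Eq.~\eqref{sum} if $c_1=0$. Otherwise, pair the term on the left with roots ordered as $(s,\sigma')$ with the term on the right ordered as $(\sigma',s)$. By induction,
$b_1\psi^{(1)}_{\bar c}(s,\sigma')=b_{c_1}G_2(s)\psi^{(1)}_{\rho\bar c}(\sigma',s)$.
The two terms therefore agree if
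\[
\frac{q_1G_2(s)}{\prod_{y\in\sigma'}(y\ominus s)}=\frac{\prod_i(s\ominus t_i)}{\prod_{y\in\sigma'}(s\ominus y)}.
\]
This is Eq.~\eqref{BE} for $m=1$ at $u=s$.

Eq.~\eqref{rot}, \eqref{exchange} and \eqref{periodic} give $G_1(t_1)\tm(t_1)\psi=b_0\psi$. The Bethe equations are symmetric in $\bm t$, so Eq.~\eqref{TR} and \eqref{exchange} give the same identity for every $t_i$. Now use $\deg\tm<N$.
\end{proof}

\section{The spectrum and the equivariant quantum K-theory ring of flag varieties}\label{sec:spectrum}

It suffices to treat $\beta=0$ and $\beta=-1$. Indeed, for $\beta\neq0$, multiplying $u$ and all $t_i$ by $-\beta$ and passing to the model with parameter $-1$ only multiplies the weight of a pass by $-\beta$. A row taking $\ket c$ to $\ket{c'}$ with boundary colour $m$ has
\[
\mathrm{inv}(m,c)-\mathrm{inv}(c',m)=\mathrm{inv}(c)-\mathrm{inv}(c')+N-k_m-k_{m+1}
\]
passes, where $\mathrm{inv}$ counts inversions. So the two transfer matrices are conjugate by $(-\beta)^{\mathrm{inv}}$, once $b_m$ is replaced by $(-\beta)^{k_m+k_{m+1}-N}b_m$. By Eq.~\eqref{product}, this conjugation matches the Bethe states up to a scalar.

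Let $\beta\in\{0,-1\}$. We work over $\mathsf K=\Z[t_i,\tau_i^{-1},q_1,\dots,q_{n-1}]$, with $b_m=q_{m+1}\cdots q_{n-1}$. We first define a ring $\cP^0$ containing elements $q_m$ and the coefficients of polynomials $Q_0,\dots,Q_{n-1}$.

For $\beta=0$, let $\cP^0$ be the polynomial ring over $\Z$ in the $q_m$ and the coefficients of monic polynomials $Y_m$ of degrees $\mu_m$. Put
\[
Q_n=1,\qquad Q_{n-1}=Y_{n-1},\qquad Q_{m-1}=Y_{m-1}Q_m-(-1)^{\mu_m}q_mQ_{m+1}.
\]

For $\beta=-1$, let
\[
\cP^0=\Z[\alpha_N^{\pm1},\alpha_{k_1},\dots,\alpha_{k_{n-1}},\gamma_1,\dots,\gamma_{N-1}],
\]
and put $\alpha_k=0$ for all other $k$. Starting from $\Phi_0=\Psi_0=1$, define polynomials in $x=1-u$ by
\begin{equation}\label{szego}
\Phi_k=x\Phi_{k-1}+\alpha_k\Psi_{k-1}\quad(k\leq N),\qquad
\Psi_k=\Psi_{k-1}+\gamma_kx\Phi_{k-1}\quad(k<N).
\end{equation}
This is the biorthogonal Szeg\H{o} recurrence \cite{Bax}, known also from the relativistic Toda chain \cite{KMZ}. Set
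\begin{equation}\label{qdef}
\phi_m=\Phi_{k_m},\qquad Q_m(u)=(-1)^{k_m}\phi_m(1-u),\qquad q_m=1-\alpha_{k_m}\gamma_{k_m}.
\end{equation}
In this notation Eq.~\eqref{BE} reads
\begin{equation}\label{BEx}
\phi_m(0)\,\phi_{m-1}+q_m\phi_{m-1}(0)\,x^{\mu_m}\phi_{m+1}\equiv0\pmod{\phi_m}.
\end{equation}

In both cases, let $\cP$ be the quotient of $\cP^0[t_1,\dots,t_N]$ by the coefficients of $Q_0(u)-\prod_i(u-t_i)$. It is a $\mathsf K$-algebra, and it is free of rank $N!$ over $\cP^0$.

\begin{lem}\label{ring}
The $Q_m\in\cP[u]$ satisfy Eq.~\eqref{BE}, and their coefficients generate $\cP$ over $\mathsf K$. Conversely, every solution of Eq.~\eqref{BE} over a commutative $\mathsf K$-algebra $S$, with all $\pi_m$ invertible, comes from a $\mathsf K$-algebra homomorphism $\cP\to S$.
\end{lem}
\begin{proof}
For $\beta=0$ this is division by monic polynomials. Let $\beta=-1$ and $F_m=\Psi_{k_m-1}$. We have $\Psi_k(0)=1$, $\phi_m(0)=\alpha_{k_m}$ for $m<n$, and $\Phi_k=x^{k-k_m}\phi_m$ for $k_m\leq k<k_{m-1}$. Since $\Psi_k=(1-\alpha_k\gamma_k)\Psi_{k-1}+\gamma_k\Phi_k$, the recurrence amounts to $F_{n-1}=1+\sum_{0<l<k_{n-1}}\gamma_lx^l$ together with
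\begin{equation}\label{blocks}
\phi_m=x^{\mu_m}\phi_{m+1}+\alpha_{k_m}F_m,\qquad
F_{m-1}=q_mF_m+\phi_m\sum_{0\leq l<\mu_{m-1}}\gamma_{k_m+l}x^l .
\end{equation}
Modulo $\phi_m$, we get $\phi_{m-1}\equiv q_m\alpha_{k_{m-1}}F_m$ and $\alpha_{k_m}F_m\equiv-x^{\mu_m}\phi_{m+1}$. This proves Eq.~\eqref{BEx}.

The subalgebra generated by the coefficients of the $Q_m$ contains those of every $\Phi_k$. It contains those of $\Psi_{N-1}$, because $\alpha_N=(-1)^N\prod_i\tau_i$ is a unit of $\mathsf K$. Since $\gamma_k$ is the coefficient of $x^k$ in $\Psi_k$, downward induction in Eq.~\eqref{szego} shows that it contains every $\gamma_k$.

Given a solution over $S$, put $\alpha_{k_m}=\phi_m(0)=\pm\pi_m$ and define $F_m$ by the first equation in \eqref{blocks}. Then $\deg F_m<k_m$ and $F_m(0)=1$. By Eq.~\eqref{BEx}, $\phi_m$ divides $F_{m-1}-q_mF_m$. The quotients and $F_{n-1}$ define the $\gamma_k$, and evaluation at $x=0$ gives $1-q_m=\alpha_{k_m}\gamma_{k_m}$.
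\end{proof}

\begin{thm}\label{universal}
The Bethe state over $\cP$ satisfies $\tm(u)\psi=\Lambda(u)\psi$, where $\Lambda\in\cP[u]$ and
\begin{equation}\label{eigenvalue}
\Lambda(u)G_1(u)\equiv b_0\pmod{Q_0(u)}.
\end{equation}
Over $\mathsf K[b_1^{-1}]$, the $\psi_c$ form a basis of $\cP[b_1^{-1}]$, and $\tm(u)\mapsto\Lambda(u)$ is an isomorphism $\cB\to\cP[b_1^{-1}]$.
\end{thm}
\begin{proof}
Let $\delta\in\cP^0$ be the product of the $q_m$, the $\pi_m$, and the discriminants of $Q_0,\dots,Q_{n-1}$. Each discriminant is nonzero. For $\beta=0$, set $q=0$. For $\beta=-1$, set all $\gamma_k$, and all $\alpha_k$ with $k<k_m$, equal to zero; then $\phi_m=x^{k_m}+\alpha_{k_m}$. Thus $\delta\neq0$, and by freeness $\cP$ embeds in $\cP[\delta^{-1}]\otimes\C$. This ring is reduced, being \'etale over $\cP^0[\delta^{-1}]\otimes\C$, and its complex points are regular solutions. Lemma \ref{regular} now proves the first assertion, with $\Lambda(u)=\bra{c^-}\tm(u)\psi$.

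We obtain an algebra homomorphism $\cB\to\cP[b_1^{-1}]$. Theorem \ref{cyclic} identifies it with the linear map $\bra c\mapsto\psi_c$. Its image contains the coefficients of the $Q_m$ by Theorem \ref{offshell}, so it is surjective by Lemma \ref{ring}.

It remains to show that the $\psi_c$ are linearly independent. Take distinct complex $t_i$. At $q=0$, each word $c$ gives a solution $\sigma^{(m)}=\{t_i:c_i\geq m\}$ of Eq.~\eqref{BE}. Evaluate the equations at the roots. Their Jacobian at this solution is triangular, with nonzero diagonal entries $\pi_mQ_{m-1}'(\sigma_a^{(m)})$. So for small nonzero $q_m$ there are $\dim\cH_\mu$ distinct regular solutions. Their Bethe states are distinct and have $\psi_{c^-}=1$. Eigenspaces are lines, so these states have distinct eigenvalues and form a basis.

Each of these solutions is a point of $\cP$, by Lemma \ref{ring}. The coefficients of a linear relation among the $\psi_c$ therefore vanish on an open set of parameters, and hence identically.
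\end{proof}

\begin{cor}\label{complete}
For arbitrary complex $\beta$, $\bm t$ and $b$ with all $\tau_i\neq0$, every eigenvector in $\cH_\mu$ is a multiple of a Bethe state if and only if $b_1\cdots b_{n-1}\neq0$.

In that case, rescale so that $\beta\in\{0,-1\}$ and $b_{n-1}=1$, and decompose the specialization of $\cP$ into local rings $\cP_\xi$. The eigenvalues correspond bijectively to the points $\xi$. The eigenspace of $\xi$ is $\C\psi(\xi)$, and
\begin{equation}\label{generalized}
\lambda\longmapsto\sum_c\lambda(\psi_c)\ket c
\end{equation}
is an isomorphism from the dual space $\cP_\xi^*$ onto the generalized eigenspace.
\end{cor}
\begin{proof}
If $b_1\cdots b_{n-1}\neq0$, Theorem \ref{universal} identifies $\cH_\mu^*$ with $\bigoplus_\xi\cP_\xi$, and $\cB$ with all multiplication operators. Take duals. Otherwise, use Theorem \ref{cyclic} and $\psi_{c^-}=1$.
\end{proof}

The ring $\cP_\xi$ is generated by the coefficients of $Q$. So each vector \eqref{generalized} is a linear combination of derivatives of $\psi(Q)$ at $\xi$.

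\begin{remark}\label{merge}
Let $\beta=-1$. By Eq.~\eqref{qdef}, $\pi_m=0$ forces $q_m=1$. So if no $q_m$ equals $1$, the points $\xi$ are exactly the solutions of Eq.~\eqref{BE} with all $\pi_m\neq0$. At $q_m=1$, setting $\alpha_{k_m}=0$ gives the ring of the weight in which colours $m-1$ and $m$ are merged. This quotient preserves $G_1=x^{-k_1}\phi_1$, and its points have Bethe roots at $-1/\beta$. Compare the spectral inclusions of \cite{AKSS} and Kato's homomorphism \cite{Kato}.
\end{remark}

We now turn to the Schubert classes $\cO^c$ of $X=\mathrm{Fl}(k_{n-1},\dots,k_1;N)$, in the notation of the appendix.

\begin{thm}\label{QK}
Let $\beta=-1$. The assignment $\phi_m(x)\mapsto x^{k_m}\lambda_{-1/x}(\cS^{(m)})$ is a ring isomorphism from $\cP$ onto $\bigoplus_c\mathsf K\,\cO^c\subset QK_T(X)$. Under this isomorphism,
\[
\psi=\sum_c\cO^c\ket c .
\]
\end{thm}
\begin{proof}
In terms of the proposed images of the $\phi_m$, Eq.~\eqref{whitney} has the form
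\[
\phi_mY=\phi_{m-1}+q_m\nu\,(x^{\mu_m}\phi_{m+1}-\phi_m),\qquad \nu=\frac{Y(0)}{1-q_m}.
\]
At $x=0$ this gives $\phi_m(0)\nu=\phi_{m-1}(0)$, so Eq.~\eqref{BEx} holds. The class $\phi_m(0)=\pm\det\cS^{(m)}$ is invertible modulo $q$, hence invertible. Lemma \ref{ring} gives a homomorphism $\cP\to QK_T(X)$. Comparing Eq.~\eqref{product} with Eq.~\eqref{point} and \eqref{demazure}, we see that it sends $\psi_c$ to $\cO^c$.

Let $f\in\cP$. By Theorem \ref{universal}, $b_1^jf=\sum_ca_c\psi_c$ for some $j\geq0$ and $a_c\in\mathsf K$. The $\cO^c$ are a basis of $QK_T(X)$, so every $a_c$ is divisible by the monomial $b_1^j$. Since $b_1$ is not a zero divisor in $\cP$, the $\psi_c$ span $\cP$ over $\mathsf K$. Their images are linearly independent, which completes the proof.
\end{proof}

\begin{remark}
For complete flags, the $\cO^c$ are represented by the quantum double Grothendieck polynomials of Lenart and Maeno \cite{LM}, by \cite{MNS}. This gives Guo's conjecture for $\beta=-1$, and for all $\beta\neq0$ by rescaling. For $\beta=0$, the recurrence for $Q_m$ and Eq.~\eqref{product} are, up to sign conventions, the definition of the parabolic quantum double Schubert polynomials of Lam and Shimozono \cite{LS}. Substituting $Q_m=\prod_{j\leq N-m}(u-x_j)$ in Eq.~\eqref{product} recovers Guo's theorem.
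\end{remark}

\section{Jordan blocks of the homogeneous periodic chain}\label{sec:jordan}

In this section $\beta=-1$, all $t_i=0$ and all $b_m=1$. The Hamiltonian is
\[
\mathsf H=\tm(0)^{-1}\tm'(0)=\sum_{i\in\Z/N}\mathsf e_{i,i+1},\qquad
(\mathsf Hv)_c=\sum_{i\in\Z/N:\ c_i<c_{i+1}}(v_{s_ic}-v_c).
\]
It is the Markov matrix of the TASEP with $n-1$ species, colour $0$ being a vacancy. By Eq.~\eqref{eigenvalue}, it acts on the Bethe state by
\begin{equation}\label{energy}
E=\frac{\phi_1'(1)}{\phi_1(1)}-k_1 .
\end{equation}

\begin{example}
For $\mu=(2,2)$ and $\alpha=\alpha_2$, the equations of $\cP$ are
\[
\alpha\gamma_2=0,\qquad \alpha\gamma_1+\gamma_3=\gamma_1+\alpha\gamma_3=-4,\qquad \alpha+\gamma_2+\alpha\gamma_1\gamma_3=6.
\]
The six solutions have $\alpha=0,1,1,3,(1\pm i\sqrt7)/2$, and respectively $E=0,-1,-1,-3,(-3\pm i\sqrt7)/2$. They are distinct, so here the Bethe states form a basis.
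\end{example}

\begin{thm}\label{jordan}
Let $a\geq1$ and $r\geq2$ be integers, and put
\[
\mu=(2ar^2,\,2ar,\,2a),\qquad d=2a,\qquad h=a(r-1).
\]
The following hold on $\cH_\mu$, and on every weight space obtained by subdividing the parts of $\mu$.
\begin{enumerate}
\item[(a)] There is an eigenvalue whose eigenspace is a line and whose generalized eigenspace has dimension at least $\binom{d+h}{d}/(dh+1)$.
\item[(b)] For all but finitely many $u$, the matrix $\tm(u)$ has a Jordan block of size at least $\lfloor h/2\rfloor+1$.
\item[(c)] If $a\geq3$, or if $a=2$ and $r\geq4$, then $\mathsf H$ has a Jordan block of size at least $2$ with eigenvalue $-2ar$.
\end{enumerate}
\end{thm}

The proof constructs Bethe solutions over rings with nilpotents. Put
\[
M=d+h=a(r+1),\qquad \theta=\frac1{2r},\qquad \kappa=1+\theta,\qquad \zeta=e^{i\pi/2r},\qquad \eta=\zeta-\zeta^{-1}\neq0 .
\]
Then $k_2=d$, $k_1=2M$ and $N=d+2rM$.

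\begin{lem}\label{package}
Let $S$ be a finite-dimensional local $\C$-algebra. Let $A,C\in S[x]$ be monic of degrees $d,h$, with
\begin{equation}\label{AC}
A^{2r+1}C^{2r}=(x-1)^N,\qquad A(0)=1.
\end{equation}
Put $W=AC$. Then
\begin{equation}\label{solution}
\phi_2=A,\qquad \phi_1=(W-\zeta x^a)(W+\zeta^{-1}x^a)=W^2-\eta x^aW-x^d
\end{equation}
define a homomorphism $\cP_\xi\to S$. The point $\xi$ does not depend on $S$, $A$ or $C$.
\end{lem}
\begin{proof}
Modulo the maximal ideal, $A=(x-1)^d$ and $W=(x-1)^M$, which fixes $\xi$. We have $W(0)^{2r}=1$, and $W(0)$ reduces to $\pm1$. Hence $W(0)=\pm1$, and $\phi_0(0)=\phi_1(0)=\phi_2(0)=1$. The two equations \eqref{BEx} require that
\[
\phi_1\ \text{divide}\ (x-1)^N+x^{2ar}A=A\,(W^{2r}+x^{2ar}),\qquad
A\ \text{divide}\ \phi_1+x^d=W(W-\eta x^a).
\]
The first holds because $\zeta$ and $-\zeta^{-1}$ are distinct roots of $z^{2r}+1$. The second holds because $A$ divides $W$. Apply Lemma \ref{ring}.
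\end{proof}

To solve Eq.~\eqref{AC} we use a deformation of the cohomology ring of a Grassmannian. In the next lemma, $d$ is any positive integer. Let $e_j$ be the elementary symmetric polynomials in $y_1,\dots,y_d$, and define
\[
\cE(z)=\prod_{i=1}^d(1-y_iz),\qquad g(z)=\sum_jg_jz^j=\cE(z)^{-\kappa},\qquad
I_d=(g_j:j>h),\qquad \cG_d=\C[e_1,\dots,e_d]/I_d .
\]
The ring $\cG_d$ is graded by $\deg e_j=j$. The $\mathfrak{sl}_2$ argument below is a version of Kerov's operators; see \cite{Ok}.

\begin{lem}\label{lefschetz}
The polynomials $g_{h+1},\dots,g_{h+d}$ form a regular sequence generating $I_d$. The ring $\cG_d$ has dimension $\binom{d+h}{d}$ and top degree $dh$. Multiplication by $e_1$ is injective in each degree less than $dh/2$.
\end{lem}
\begin{proof}
The identity $\cE g'=-\kappa\cE'g$ shows that $g_j\in(g_{j-1},\dots,g_{j-d})$ for $j>0$. So the listed polynomials generate $I_d$. At a common zero, $\cE^{-\kappa}$ is a polynomial, which forces $y=0$ since $\kappa>0$. They are therefore a regular sequence, and the Hilbert series is $\prod_{i=1}^d(1-z^{h+i})/(1-z^i)$.

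Consider the operator of degree $-1$ on symmetric polynomials
\[
L=\sum_iy_i\partial_i^2+2\kappa\sum_{i<j}\frac{y_i\partial_i-y_j\partial_j}{y_i-y_j}-\bigl(h+\kappa(d-1)\bigr)\sum_i\partial_i .
\]
With $v_i=(1-y_iz)^{-1}$, differentiation gives
\[
Lg=z\Bigl[\kappa^2\Bigl(\sum_iv_i\Bigr)^2+\kappa\sum_iv_i^2-\kappa(h+\kappa d+1)\sum_iv_i\Bigr]g
=z(z\partial_z+\kappa d)(z\partial_z-h)g .
\]
Thus $Lg_{j+1}=(j+\kappa d)(j-h)g_j$, so $Lg_j\in I_d$ for $j>h$. For symmetric $F$,
\begin{equation}\label{leibniz}
L(Fg_j)=F\,Lg_j+g_j\,LF+2\sum_iy_i(\partial_iF)(\partial_ig_j).
\end{equation}
Write $F$ as a polynomial in the power sums $p_k$. The last sum is then a combination, with symmetric coefficients, of
\[
\sum_iy_i^k\partial_ig_j=(j+k-1)g_{j+k-1}-\kappa\sum_{l=1}^{k-1}p_l\,g_{j+k-1-l},\qquad k\geq1 .
\]
These lie in $I_d$ when $j>h$. Hence $L$ acts on $\cG_d$.

Eq.~\eqref{leibniz} for $g_1=\kappa e_1$ shows that $[L,e_1]$ acts in degree $s$ as $2s-dh$. Suppose that $F\in\cG_d$ is nonzero of degree $s<dh/2$ and that $e_1F=0$. Take the least $k\geq1$ with $L^kF=0$. Then
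\[
0=e_1L^kF=k(dh-2s+k-1)L^{k-1}F\neq0,
\]
a contradiction.
\end{proof}

Put $f=e_1+\cdots+e_d=\prod_i(1+y_i)-1$.

\begin{lem}\label{survives}
If $d\geq4$ and $(d-3)(h-2)>2$, then $e_dg_{h-1}\neq0$ in $\cG_d/(f)$.
\end{lem}
\begin{proof}
The inequality is equivalent to $2(M-2)<(d-1)h$. By Lemma \ref{lefschetz}, multiplication by $e_1$ is injective in degrees at most $M-2$, both in $\cG_d$ and in $\cG_{d-1}$.

Suppose that $e_dg_{h-1}=fF$ in $\cG_d$. The left side has degree $M-1$. By injectivity, $F$ has no component of degree less than $M-2$. So there is a homogeneous polynomial of degree $M-2$, again denoted $F$, with
\[
e_dg_{h-1}-e_1F\in I_d .
\]
Setting $y_d=0$ is a surjection with kernel $(e_d)$ that takes $I_d$ onto $I_{d-1}$. By injectivity in $\cG_{d-1}$, it takes $F$ into $I_{d-1}$. After subtracting an element of $I_d$, we may assume that $F=e_dF'$. Then
\[
e_d(g_{h-1}-e_1F')=\sum_{j=h+1}^{M-1}U_jg_j,\qquad \deg U_j=M-1-j<d .
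\]
At $y_d=0$ the right side is a relation among the regular sequence $g_{h+1},\dots,g_{h+d-1}$. It is therefore a homogeneous combination of Koszul relations, and these lift to $d$ variables. After subtracting the lift, every $U_j$ is divisible by $e_d$, and so vanishes by degree.

It follows that $g_{h-1}=e_1F'$. But $h-1\geq2$, so $h-1=2i+3j$ for some $i,j\geq0$. The binomial expansion of $\cE^{-\kappa}$ shows that $e_2^ie_3^j$ has a nonzero coefficient in $g_{h-1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
(a) Take $S=\cG_d/(f)$ and
\[
A=\prod_{i=1}^d(x-1-y_i),\qquad C=\sum_{j=0}^hg_j(x-1)^{h-j}.
\]
With $z=(x-1)^{-1}$, we have $A=z^{-d}\cE(z)$ and $C=z^{-h}\cE(z)^{-\kappa}$ over $S$. Since $2r\kappa=2r+1$ and $A(0)=1+f=1$, Eq.~\eqref{AC} holds. The coefficients of $A$ generate $S$, so $\cP_\xi\to S$ is surjective. Since $f^{dh+1}=0$ in $\cG_d$,
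\[
\dim\cP_\xi\geq\dim S\geq\frac{\dim\cG_d}{dh+1}.
\]
Now apply Lemma \ref{lefschetz} and Corollary \ref{complete}.

(b) Put $k=\lfloor h/2\rfloor+1$; we may assume $k\geq2$. Over $\C[\epsilon]/(\epsilon^k)$, take
\[
A=(x-1)^d\Bigl(1+\frac{\epsilon x}{(x-1)^2}\Bigr),\qquad
C=(x-1)^h\Bigl(1+\frac{\epsilon x}{(x-1)^2}\Bigr)^{-\kappa}.
\]
These are monic polynomials satisfying Eq.~\eqref{AC}, and the resulting homomorphism is surjective. By Theorem \ref{universal}, the coefficients of the image $\Lambda_0(u)+\epsilon\Lambda_1(u)+\cdots$ of $\Lambda(u)$ generate $\C[\epsilon]/(\epsilon^k)$. So $\Lambda_1$ is a nonzero polynomial. Whenever $\Lambda_1(u)\neq0$, the minimal polynomial of $\tm(u)$ has $\Lambda_0(u)$ as a root of multiplicity at least $k$.

(c) Return to the solution in (a). Then $W=\sum_{j=0}^Mw_j(x-1)^{M-j}$, where $w(z)=\sum_jw_jz^j=\cE(z)^{-\theta}$. The identities $w=\cE g$ and $w'=-\theta\cE'g$ give
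\[
w_j=\sum_i(-1)^ie_ig_{j-i},\qquad jw_j=-\theta\sum_i(-1)^i\,i\,e_ig_{j-i}.
\]
In $S$, only $i=d$ contributes for $j=M$, and only $i=d-1,d$ contribute for $j=M-1$. As $d$ is even,
\[
(M+\theta d)\,w_M=0,\qquad \bigl(M-1+\theta(d-1)\bigr)w_{M-1}=-\theta e_dg_{h-1}.
\]
The hypothesis of (c) gives $d\geq4$ and $(d-3)(h-2)>2$. By Lemma \ref{survives}, $W(1)=w_M=0$, while $W'(1)=w_{M-1}$ is a nonzero nilpotent. Eq.~\eqref{energy} and \eqref{solution} now give
\[
E=d-2M+\eta w_{M-1}=-2ar+\eta w_{M-1}.
\]
The minimal polynomial of $\mathsf H$ annihilates this element of $S$. It therefore has a multiple root at $-2ar$.

For a subdivision of $\mu$, compose each homomorphism with the surjection of Remark \ref{merge}. This preserves $G_1$, and hence $E$, so the same arguments apply.
\end{proof}

\begin{example}
Take $a=1$ and $r=3$, so that $N=26$. Over $\C[\epsilon]/(\epsilon^2)$, Eq.~\eqref{AC} is solved by
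\[
A=(x-1)^2+\epsilon x,\qquad C=(x-1)^2-\tfrac76\epsilon x .
\]
By Theorem \ref{QK}, the non-equivariant quantum K-theory ring of $\mathrm{Fl}(2,8;26)$ over $\C$ is not semisimple at $q_1=q_2=1$.

Take instead $a=3$ and $r=2$. The TASEP on $42$ sites with $6$ first class and $12$ second class particles has a nontrivial Jordan block with eigenvalue $-12$. Some of its transition probabilities at time $s$ therefore contain $e^{-12s}$ multiplied by a nonconstant polynomial in $s$.
\end{example}

\begin{remark}
The sizes in Theorem \ref{jordan} are lower bounds. We have not classified the weights on which $\mathsf H$ is diagonalizable, and we do not claim that $26$ and $42$ are the least possible lengths. The theorem concerns total asymmetry and says nothing about generic hopping rates.
\end{remark}

\appendix
\section{Quantum K-theory of flag varieties}

Let $X$ parametrize flags $V^{(n-1)}\subset\cdots\subset V^{(1)}\subset\C^N$ with $\dim V^{(m)}=k_m$. Let $\cS^{(m)}$ be the tautological bundles, with $\cS^{(0)}=\C^N$ and $\cS^{(n)}=0$. The torus $T$ acts on the coordinate vectors $v_i$ by the characters $\tau_i$. For a word $c$ of content $\mu$, let $\cO^c$ be the class of the structure sheaf of the Schubert variety defined by
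\[
\dim\bigl(V^{(m)}\cap\langle v_{i+1},\dots,v_N\rangle\bigr)\geq\#\{j>i:c_j\geq m\}\qquad\text{for all }i,m.
\]
These classes are a basis of $QK_T(X)$ over $\Z[\tau_i^{\pm1}][[q_1,\dots,q_{n-1}]]$. Write $\lambda_y(\cS)=\sum_jy^j\wedge^j\cS$. The following three results are used only in Theorem \ref{QK}. All products in them are quantum products.

The quantum Whitney relations \cite{HK,AHMOX} state that, with $\mathcal R_m=\cS^{(m-1)}/\cS^{(m)}$,
\begin{equation}\label{whitney}
\lambda_y(\cS^{(m)})\,\lambda_y(\mathcal R_m)=\lambda_y(\cS^{(m-1)})+\frac{q_m\,y^{\mu_{m-1}}}{1-q_m}\det(\mathcal R_m)\bigl(\lambda_y(\cS^{(m+1)})-\lambda_y(\cS^{(m)})\bigr).
\end{equation}
The class of the Schubert point is \cite[Theorem 1.2]{AHMOX}
\begin{equation}\label{point}
\cO^{c^+}=\prod_{i=1}^N\lambda_{-1/\tau_i}\bigl(\cS^{(c_i^++1)}\bigr).
\end{equation}
Finally, by \cite{MiNS}, the group $S_N$ acts on $QK_T(X)$ by ring automorphisms that permute the $\tau_i$ and fix the $q_m$ and the classes $\wedge^j\cS^{(m)}$. This action satisfies
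\begin{equation}\label{demazure}
\cO^{s_ic}=\frac{\tau_i\cO^c-\tau_{i+1}s_i(\cO^c)}{\tau_i-\tau_{i+1}}\qquad(c_i<c_{i+1}).
\end{equation}

\end{document}
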